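\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Cout}{C_\mathrm{out}}

\begin{document}

\title{A Short Proof of the Square-Root\\ Benefit of Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cooperation facilitator is a node that hears from both transmitters of a multiple access channel and replies to each at a limited rate. The main theorem of Noorzad, Effros, and Langberg (2015) says that the resulting sum-capacity gain has infinite slope at reply rate zero, and that for the Gaussian channel it grows at least like a square root. We give a short proof in which the facilitator only tells one transmitter whether to swap the two halves of a block. The only coding theorem needed is the classical one without cooperation. The Gaussian statement is recovered in full. We show by example that the discrete statement is false as originally printed, and we prove it, with a square-root gain, under the hypothesis that its authors adopted in later work. We also give a short proof of their entire inner bound.
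\end{abstract}

\section{Introduction}\label{sec:intro}

Transmitters that share a channel can often deliver more when their signals are dependent. If their messages are independent, they must pay for this dependence with communication, and one would like to know how much the first few bits can buy.

When the encoders of a multiple access channel (MAC) talk to each other directly, the gain in sum-capacity is at most the rate they exchange \cite{Willems}. Much more is possible with a ``cooperation facilitator'' (CF) \cite{NELH}, a third node that may hear far more than it says. In \cite{NEL15}, Noorzad, Effros, and Langberg let the CF have input links of any fixed positive capacities and study the gain as a function of the capacity $\Cout$ of its output links. Their main result \cite[Theorem~1]{NEL15} makes two assertions. For the Gaussian MAC, the gain is at least of order $\sqrt{\Cout}$. For every discrete MAC on which dependent inputs give more mutual information than independent ones, the gain has infinite slope at zero.

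The second assertion cannot be proved as it stands, because it is false. We exhibit a MAC that meets its hypothesis and gains at most $2\Cout$ (Theorem~\ref{thm:counter}). In later work the same authors use a different hypothesis, which includes a condition on supports. Under it they prove the infinite slope \cite{NEL18} and then a square-root gain \cite{NLE21}. We are not aware of an earlier counterexample to the original form. We prove the corrected discrete statement and the unchanged Gaussian statement by one argument (Theorem~\ref{thm:sum}).

The route taken in \cite{NEL15,NEL18,NLE21} is to build a Marton-type code \cite{Marton} with a covering lemma, analyze the errors caused by its dependent codewords, and then perturb the input distribution in the resulting rate region. The work closest to ours is that of Kosut, Effros, and Langberg \cite{KEL}. Their CF picks the best of several random codeword pairs according to a divergence score, and they find that one bit of cooperation is worth on the order of $\sqrt n$ message bits at blocklength $n$. They analyze a threshold decoder for this code, and they use the method of types and a perturbation lemma to reach positive cooperation rates.

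We take the score and the value of a single bit from \cite{KEL}. Our simplification is to make the CF's choice part of the channel, much as Shannon did for an encoder with side information \cite{Shannon}. What remains is an ordinary MAC with independent inputs, and we only have to estimate one mutual information. No covering lemma, error analysis, or new rate region is needed. Since the choice is between two orderings of the same block, power constraints are preserved automatically. As in \cite{NEL17}, time sharing takes care of the CF's input links.

Section~\ref{sec:model} states the results. Section~\ref{sec:scheme} describes the scheme, and Sections~\ref{sec:rate} and~\ref{sec:gauss} complete the proof of Theorem~\ref{thm:sum}. The appendices, which that proof does not use, contain the counterexample and a short proof of the inner bound of \cite{NEL15}.

\section{The Cooperation Model}\label{sec:model}

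We use the model of \cite{NEL15}. A memoryless MAC is given by a mass function or density $W(y|x_1,x_2)$, and it is called discrete if its alphabets are finite. Logarithms are to base two. The encoders hold independent uniform messages $M_1$ and $M_2$. In a code of blocklength $n$, encoder $i$ sends the CF at most $nC_i^\mathrm{in}$ bits about $M_i$. From both inputs the CF computes a reply $Z_i$ of at most $nC_i^\mathrm{out}$ bits. Encoder $i$ then transmits a function $X_i^n$ of $(M_i,Z_i)$. The capacity region is the closure of the set of rate pairs at which both messages can be recovered from $Y^n$ with vanishing average error probability.

Without cooperation, the sum-capacity is
\begin{equation*}
 C=\max_{p(x_1)p(x_2)}I(X_1,X_2;Y),
\end{equation*}
where in the Gaussian case the maximum is subject to the power constraints. Fix $C_1^\mathrm{in},C_2^\mathrm{in}>0$, and write the sum-capacity at $C_1^\mathrm{out}=C_2^\mathrm{out}=\Cout$ as $C+G(\Cout)$. The discrete part of \cite[Theorem~1]{NEL15} asserts that $G'(0)=\infty$ whenever
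\begin{equation}\label{eq:printed}
 \max_{p(x_1,x_2)}I(X_1,X_2;Y)>C.
\end{equation}

Let $p_1p_2$ be a product distribution that attains $C$, and let $q$ be its output distribution. Define the score
\begin{equation*}
 d(x_1,x_2)=D\big(W(\cdot|x_1,x_2)\,\|\,q\big),
\end{equation*}
whose mean under $p_1p_2$ is $C$. Write $\log(W^n/P_{Y^n})$ as $\log(W^n/q^n)-\log(P_{Y^n}/q^n)$ and take expectations. For any inputs with finite expected score, this gives the standard identity
\begin{equation}\label{eq:identity}
 I(X_1^n,X_2^n;Y^n)=\E\sum_{t=1}^n d(X_{1t},X_{2t})-D(P_{Y^n}\|q^n).
\end{equation}

Following \cite{NEL18,NLE21}, we say that a discrete MAC is in $\mathcal C^*$ if, for some optimal $p_1p_2$, there is a joint input distribution \emph{supported within the support of} $p_1p_2$ for which $I(X_1,X_2;Y)+D(P_Y\|q)>C$. By \eqref{eq:identity}, this means that
\begin{equation}\label{eq:star}
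 d(a,b)>C\quad\text{for some $a,b$ with }p_1(a)p_2(b)>0.
\end{equation}
In particular, $\mathcal C^*$ contains every MAC that satisfies \eqref{eq:printed} and has an optimal product distribution of full support.

\begin{theorem}[Sum-capacity]\label{thm:sum}
For the Gaussian MAC, and for every discrete MAC in $\mathcal C^*$, there is an $\alpha>0$ such that
\begin{equation*}
 G(\Cout)\ge\alpha\sqrt{\Cout}
\end{equation*}
for all sufficiently small $\Cout$. Hence $G'(0)=\infty$. The bound holds even if the CF sends nothing to encoder 1.
\end{theorem}

The next theorem, proved in Appendix~\ref{app:counter}, shows that \eqref{eq:printed} alone is not enough.

\begin{theorem}[Counterexample]\label{thm:counter}
There is a discrete MAC that satisfies \eqref{eq:printed} and has $G(\Cout)\le2\Cout$ for all $\Cout\ge0$ and all input link capacities.
\end{theorem}

In \cite{NEL15}, the sum-capacity theorem is derived from the following inner bound \cite[Theorem~2]{NEL15}. We do not need it for that purpose, but it is of independent interest, and we prove it in Appendix~\ref{app:inner}.

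\begin{theorem}[Achievability]\label{thm:inner}
Consider any memoryless MAC, and let $(i,j)$ range over $(1,2)$ and $(2,1)$. Suppose that $0\le C_{i0}\le\min\{C_i^\mathrm{in},C_j^\mathrm{out}\}$ and that $p(u,v_1,v_2)p(x_1|u,v_1)p(x_2|u,v_2)$ satisfies
\begin{equation*}
 I(V_1;V_2|U)\le(C_1^\mathrm{out}-C_{20})+(C_2^\mathrm{out}-C_{10}).
\end{equation*}
Then the capacity region contains every $(R_1,R_2)\ge0$ with
\begin{align*}
 R_i&<I(X_i;Y|U,V_1,V_2,X_j)+C_i^\mathrm{in}\\
 R_i&<I(X_i;Y|U,V_j,X_j)+C_{i0}\\
 R_1+R_2&<I(X_1,X_2;Y|U,V_1,V_2)+C_1^\mathrm{in}+C_2^\mathrm{in}\\
 R_1+R_2&<I(X_1,X_2;Y|U,V_i)+C_i^\mathrm{in}+C_{j0}\\
 R_1+R_2&<I(X_1,X_2;Y|U)+C_{10}+C_{20}\\
 R_1+R_2&<I(X_1,X_2;Y).
\end{align*}
\end{theorem}

\section{The Achievability Scheme}\label{sec:scheme}

We rely on the classical MAC coding theorem \cite{Ahlswede,Liao}; see \cite{Han} for general alphabets and cost constraints. It says that if independent inputs $A$ and $B$ to a memoryless MAC produce the output $Y$, then every sum-rate below $I(A,B;Y)$ is achievable without cooperation. For Euclidean inputs, the codewords of the two encoders can be taken to have energy per symbol at most $\E\|A\|^2$ and $\E\|B\|^2$, respectively.

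Fix a positive integer $k$. We define a new MAC, the \emph{swap channel}, whose input symbols are blocks $(a,a')\in\mathcal X_1^k\times\mathcal X_1^k$ and $(b,b')\in\mathcal X_2^k\times\mathcal X_2^k$. The two ways of aligning the halves have scores
\begin{align*}
 S_0&=\sum_{t=1}^k\big[d(a_t,b_t)+d(a'_t,b'_t)\big],\\
 S_1&=\sum_{t=1}^k\big[d(a_t,b'_t)+d(a'_t,b_t)\big].
\end{align*}
If $S_1>S_0$, the swap channel replaces $(b,b')$ by $(b',b)$. It then passes the two blocks through $2k$ uses of $W$ and outputs $Y^{2k}$.

Any code for the swap channel can be run over $W$ with the help of a CF that receives both messages. Such a CF knows both codewords, so for each block it can send encoder 2 one bit that says whether to swap. The decoder sees exactly the output of the swap channel, so the error probability is unchanged. The energy of each codeword is also unchanged. The CF's output rate is $1/(2k)$.

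\section{Rate Analysis}\label{sec:rate}

Let $X_1,X_1'\sim p_1$ and $X_2,X_2'\sim p_2$ be independent, and set
\begin{equation*}
 \Delta=d(X_1,X_2')+d(X_1',X_2)-d(X_1,X_2)-d(X_1',X_2').
\end{equation*}
This variable has mean zero. Let $\sigma^2$ be its variance. We first prove Theorem~\ref{thm:sum} assuming that $0<\sigma<\infty$, and then verify this assumption.

\begin{lemma}\label{lem:swap}
Suppose $0<\sigma<\infty$. Let $A\sim p_1^{2k}$ and $B\sim p_2^{2k}$ be independent inputs to the swap channel. For all large $k$,
\begin{equation*}
 I(A,B;Y^{2k})>2kC+\sigma\sqrt k/8.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $W_0(y|A,B)$ and $W_1(y|A,B)$ be the output laws without and with the swap. Each averages to $q^{2k}(y)$, and the swap channel always uses one of them. Hence
\begin{equation*}
 P_{Y^{2k}}(y)\le\E\big[W_0(y|A,B)+W_1(y|A,B)\big]=2q^{2k}(y),
\end{equation*}
so $D(P_{Y^{2k}}\|q^{2k})\le1$. The blocks that enter $W$ are a function of $(A,B)$ and have score $\max\{S_0,S_1\}$. By \eqref{eq:identity},
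\begin{align*}
 I(A,B;Y^{2k})&\ge\E\max\{S_0,S_1\}-1\\
 &=2kC+\E(S_1-S_0)^+-1,
\end{align*}
where $x^+=\max\{x,0\}$. Now $S_1-S_0$ is a sum of $k$ independent copies of $\Delta$. By the central limit theorem, it exceeds $\sigma\sqrt k$ with probability tending to $0.158\ldots>1/7$. Thus $\E(S_1-S_0)^+\ge\sigma\sqrt k/7$ for large $k$, and the lemma follows.
\end{IEEEproof}

Given a small $\Cout>0$, take $k=\lceil1/\Cout\rceil\le2/\Cout$. By Lemma~\ref{lem:swap}, the scheme of Section~\ref{sec:scheme} achieves the sum-rate $C+\sigma/(16\sqrt k)\le C+1$ per use of $W$. Run it for the fraction
\begin{equation*}
 \tau=\min\Big\{1,\frac{C_1^\mathrm{in}}{C+1},\frac{C_2^\mathrm{in}}{C+1}\Big\}
\end{equation*}
of the time. In the remaining time, send further messages at sum-rate $C$ without cooperation. The messages of the first phase fit through the CF's input links, and the CF's output rate is $\tau/(2k)\le\Cout$. Therefore
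\begin{equation}\label{eq:gain}
 G(\Cout)\ge\frac{\tau\sigma}{16\sqrt k}\ge\frac{\tau\sigma}{16\sqrt2}\sqrt{\Cout}.
\end{equation}

Now consider a discrete MAC in $\mathcal C^*$. The score is finite on the support of $p_1p_2$, so $\sigma<\infty$. To see that $\sigma>0$, take $(a,b)$ as in \eqref{eq:star}. Replace $p_1$ by $(1-\lambda)p_1+\lambda\delta_a$, where $\delta_a$ is the point mass at $a$. The new output law $q_\lambda$ differs from $q$ by $O(\lambda)$ and is supported within the support of $q$, so $D(q_\lambda\|q)=O(\lambda^2)$. The inputs are still independent, so \eqref{eq:identity} gives
\begin{equation*}
 C\ge(1-\lambda)C+\lambda\,\E d(a,X_2)-O(\lambda^2).
\end{equation*}
Letting $\lambda\to0^+$ shows that $\E d(a,X_2)\le C$. In the same way, $\E d(X_1,b)\le C$. Consequently
\begin{equation*}
 \E[\Delta\,|\,X_1=a,X_2=b]\le C-d(a,b)<0,
\end{equation*}
and $\sigma>0$. This proves Theorem~\ref{thm:sum} for discrete MACs.

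\section{The Gaussian MAC}\label{sec:gauss}

Here $Y$ is $X_1+X_2$ plus independent $\mathcal N(0,N)$ noise, and each length-$n$ codeword of encoder $i$ has energy at most $nP_i$, where $N,P_1,P_2>0$. Put $s=N+P_1+P_2$. The optimal inputs are $p_i=\mathcal N(0,P_i)$, so $q=\mathcal N(0,s)$, $C=\frac12\log(s/N)$, and
\begin{equation*}
 d(x_1,x_2)=C+\frac{\log e}{2s}\big((x_1+x_2)^2-P_1-P_2\big).
\end{equation*}
Only the cross terms survive in $\Delta$:
\begin{equation*}
 \Delta=-\frac{\log e}{s}(X_1-X_1')(X_2-X_2').
\end{equation*}
Thus $\sigma=2\sqrt{P_1P_2}\,(\log e)/s$, which is positive and finite. The inputs in Lemma~\ref{lem:swap} have $\E\|A\|^2=2kP_1$ and $\E\|B\|^2=2kP_2$, so the scheme meets the power constraints. Hence \eqref{eq:gain} holds, and the proof of Theorem~\ref{thm:sum} is complete.

\section{Conclusion}

The square-root benefit of a CF comes from the central limit theorem. The score of a block of length $2k$ fluctuates on the scale $\sqrt k$, and one bit is enough to select the better of two alignments. The scheme only rearranges symbols that the encoders already use. Theorem~\ref{thm:counter} shows that when dependence helps only through other symbols, the gain can be at most linear. We do not claim that membership in $\mathcal C^*$ is necessary for an infinite slope.

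\appendices

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

Let $h$ be the binary entropy function. Encoder 1 sends a bit $X_1$, and encoder 2 sends a pair of bits $X_2=(T,B)$. The output is $Y=(X_1,B\oplus E)$. Given the inputs, the noise bit $E$ is Bernoulli with entropy
\begin{equation*}
 \begin{cases}
 1/4&\text{if }T=0,\\
 0&\text{if }T=1\text{ and }X_1=0,\\
 1&\text{if }T=1\text{ and }X_1=1.
 \end{cases}
\end{equation*}
For any joint distribution of $(X_1^n,X_2^n)$,
\begin{align*}
 H(Y^n)&\le H(X_1^n)+n\\
 &\le I(X_1^n;X_2^n)+\sum_{t=1}^n\big[H(X_{1t}|X_{2t})+1\big].
\end{align*}
Hence $I(X_1^n,X_2^n;Y^n)-I(X_1^n;X_2^n)$ is at most
\begin{equation*}
 \sum_{t=1}^n\big[H(X_{1t}|X_{2t})+1-H(Y_t|X_{1t},X_{2t})\big].
\end{equation*}
Condition on a value of $X_{2t}$, and let $\pi$ be the conditional probability that $X_{1t}=1$. If $T_t=0$, the bracket becomes $h(\pi)+3/4\le7/4$. If $T_t=1$, it becomes $h(\pi)+1-\pi\le\log3<7/4$. Therefore
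\begin{equation}\label{eq:linear}
 I(X_1^n,X_2^n;Y^n)\le\tfrac74n+I(X_1^n;X_2^n).
\end{equation}

Let $X_1$ and $B$ be independent and uniform. The choice $T=0$ gives $I(X_1,X_2;Y)=7/4$, so $C=7/4$ by \eqref{eq:linear}. The dependent choice $T=1-X_1$ gives $I(X_1,X_2;Y)=15/8$, so \eqref{eq:printed} holds.

On the other hand, in any code with a CF,
\begin{align*}
 I(X_1^n;X_2^n)&\le I(M_1,Z_1;M_2,Z_2)\\
 &\le I(M_1;M_2)+H(Z_1)+H(Z_2)\\
 &\le2n\Cout.
\end{align*}
(A bound of this kind underlies the converse in \cite{NLE21}.) Fano's inequality and \eqref{eq:linear} now give $R_1+R_2\le C+2\Cout$, which proves the theorem.

The step that fails in \cite{NEL15} is Lemma~7 of the extended version. It states that $I(X_1;X_2)$ has derivative zero at $\lambda=0$ when an arbitrary distribution is mixed, with weight $\lambda$, into a product distribution. This requires a condition on supports. Mixing the point mass at $(1,1)$ into the point mass at $(0,0)$ gives $I(X_1;X_2)=h(\lambda)$.

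\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

We keep the rate splitting of \cite{NEL15}. The CF uses the stochastic selection rule of Yassaee, Aref, and Gohari \cite{YAG}, from whom we also take the computation of the mean of its normalizer. We compare the code with an idealized experiment, as is done for likelihood encoders \cite{SCP}. This lets one estimate cover all error events.

\textbf{Rates.} A \emph{pattern} is either the empty set or a set of variables $S=\{U\}\cup S_1\cup S_2$, where $S_i$ is $\emptyset$, $\{V_i\}$, or $\{V_i,X_i\}$. In these three cases let $r_i$ be $(R_i-C_{i0})^+$, $(R_i-C_i^\mathrm{in})^+$, and $0$, respectively. Put $r(S)=r_1+r_2$ and $r(\emptyset)=R_1+R_2$. There is a $\delta>0$ such that
\begin{equation}\label{eq:pattern}
 r(S)+\delta<I(X_1,X_2;Y|S)\quad\text{whenever }r(S)>0.
\end{equation}
Indeed, if $S=\emptyset$ or $r_1,r_2>0$, this is one of the assumed sum-rate bounds. If only $r_i$ is positive, enlarge $S_j$ to $\{V_j,X_j\}$. This does not increase the right side, and it yields one of the assumed bounds on $R_i$.

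Write $J=I(V_1;V_2|U)=J_1+J_2$ with $0\le J_i\le C_i^\mathrm{out}-C_{j0}$. Fix $\epsilon>0$ with $\epsilon(1+J)<\delta$. Let $K_i=\lfloor2^{n(1+\epsilon)J_i}\rfloor$ and $K=K_1K_2$. We build a code of length $n$ and append $\lceil\epsilon n\rceil$ idle symbols, so that output link $i$ can carry $nC_{j0}+\log K_i$ bits. The loss in rate vanishes as $\epsilon\to0$.

\textbf{Code.} Split message $i$ into $(m_{i0},m_{id},m_{ii})$, where $m_{i0}$ has rate $\min\{R_i,C_{i0}\}$ and $m_{ii}$ has rate $(R_i-C_i^\mathrm{in})^+$. Let $m_0=(m_{10},m_{20})$. For $1\le z_i\le K_i$, draw a superposition codebook
\begin{equation*}
 U^n(m_0),\quad V_i^n(m_0,m_{id},z_i),\quad X_i^n(m_0,m_{id},z_i,m_{ii}).
\end{equation*}
Each word is drawn independently given its parent words, memorylessly from $p(u)$, $p(v_i|u)$, or $p(x_i|u,v_i)$. A message pair $m$ and an index $z=(z_1,z_2)$ name a tuple of five words, to which we assign the weight
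\begin{equation*}
 L(m,z)=\prod_{t=1}^n\frac{p(V_{1t},V_{2t}|U_t)}{p(V_{1t}|U_t)\,p(V_{2t}|U_t)}.
\end{equation*}

Encoder $i$ sends $(m_{i0},m_{id})$ to the CF, which can then compute $L(m,\cdot)$. The CF draws $Z$ with probability proportional to $L(m,z)$, or uniformly if all weights vanish. It returns $(m_{j0},Z_i)$ to encoder $i$, which transmits the corresponding word $X_i^n$.

The decoder \emph{accepts} $(m,z)$ if $L(m,z)\ge2^{n(J-\epsilon)}$ and the words named by $(m,z)$ satisfy
\begin{equation}\label{eq:test}
 W^n(Y^n|X_1^n,X_2^n)>2^{n(r(S)+\delta)}\,p^n(Y^n|S^n)
\end{equation}
for every pattern with $r(S)>0$. Here $S^n$ denotes the words corresponding to $S$. The decoder outputs the message of any accepted pair, and declares an error if there is none.

\textbf{Change of measure.} Fix the transmitted $m$. Write $L_z=L(m,z)$ and $\Lambda=K^{-1}\sum_zL_z$. Let $\bP$ be the joint law of the codebook, $Z$, and $Y^n$, and let $d\bQ=\Lambda\,d\bP$. Since $\E_\bP L_z=1$, this is a probability measure. It gives a codebook and an index $z$ the original probability of that codebook times $L_z/K$. So under $\bQ$ the index $Z$ is uniform and, given $Z$, the transmitted tuple is i.i.d.\ according to $p$, while all other words are drawn from their parents as before.

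For $z\ne Z$, at least one of the two $V$-words named by $z$ is drawn afresh given $U^n$, so $\E_\bQ[L_z|Z]=1$. Let $F$ be the event that decoding is correct and $L_Z\le1+K/n$. Then $\E_\bQ[\Lambda\mathbf 1_F]\le1+1/n$, and the Cauchy--Schwarz inequality gives
\begin{align*}
 \bQ(F)^2=\big(\E_\bP[\Lambda\mathbf 1_F]\big)^2
 &\le\bP(F)\,\E_\bQ[\Lambda\mathbf 1_F]\\
 &\le(1+1/n)\,\bP(F).
\end{align*}
It therefore suffices to prove that $\bQ(F)\to1$.

\textbf{Errors under $\bQ$.} By the law of large numbers and \eqref{eq:pattern}, with probability tending to one the pair $(m,Z)$ is accepted and $L_Z\le1+K/n$. (If $J=0$, then $L_Z=1$.)

Consider a pair $(\hat m,\hat z)$ with $\hat m\ne m$. The codebook entries that it shares with $(m,Z)$ form a pattern $S$. At most $2^{nr(S)}$ messages, including $m$, agree with $m$ in the parts that $S$ fixes, so $r(S)>0$. Condition on $Z$, the transmitted tuple, and $Y^n$. If the unshared words had the law $p^n(\cdot|S^n)$, the left side of \eqref{eq:test} would have mean $p^n(Y^n|S^n)$. By Markov's inequality, \eqref{eq:test} would then hold with probability at most $2^{-n(r(S)+\delta)}$.

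If $S$ contains both $V_1$ and $V_2$, the unshared words do have that law, and $\hat z=Z$. Such a pattern contributes at most $2^{-n\delta}$ to the union bound. For any other pattern, $p^n(\cdot|S^n)$ is the actual law multiplied by $L(\hat m,\hat z)$, which is at least $2^{n(J-\epsilon)}$ for an accepted pair. There are at most $K$ choices of $\hat z$, so the contribution is at most
\begin{equation*}
 K\,2^{-n(J-\epsilon)}\,2^{-n\delta}\le2^{-n(\delta-\epsilon(1+J))}.
\end{equation*}
There are only ten patterns, so $\bQ(F)\to1$. Fixing a good realization of the codebook and of the CF's draws gives a deterministic code and proves the theorem.

The proof also allows power constraints, provided that $\E X_i^2\le P_i$. Use zeros as the idle symbols, and let encoder $i$ send the zero word in place of any word with energy above $n(1+\epsilon)P_i$. Add to $F$ the requirement that no such replacement occurs. This has $\bQ$-probability tending to one by the law of large numbers.

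\end{document}
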